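\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}

\DeclareMathOperator{\Hull}{Hull}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diam}{diam}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\W}{\mathcal W}

\begin{document}
\title[A short proof of the quasiflat theorem]{A short proof of the quasiflat theorem for $CAT(0)$ cube complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give an elementary proof of Huang's theorem that a top dimensional quasiflat in a $CAT(0)$ cube complex is Hausdorff close to finitely many orthant subcomplexes. After replacing the quasiflat by a cellular cycle, we observe that the bi-infinite rows of cubes in this cycle cross only finitely many different sequences of hyperplanes. The orthants can be read off from these sequences. The proof uses only basic properties of hyperplanes and the acyclic carrier theorem.
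\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\subsection{Summary of results}
An \textit{$n$--quasiflat} in a metric space $X$ is the image of a map $\phi\colon\E^n\to X$ which, for some $L\ge 1$ and $A\ge 0$, satisfies
\[
L^{-1}d(u,v)-A\le d(\phi(u),\phi(v))\le L\,d(u,v)+A\qquad(u,v\in\E^n).
\]
Describing the quasiflats of largest dimension is often the first step towards quasi-isometric rigidity, as it is for symmetric spaces and Euclidean buildings \cite{KL,EF}. For cube complexes the description is due to Huang, following work of Bestvina, Kleiner and Sageev \cite{BKS} in dimension $2$. Our purpose is to give a short proof of it.

\begin{thm}[{\cite[Theorem 1.1]{Huang}}]
\label{main}
Let $Q$ be an $n$--quasiflat in an $n$--dimensional $CAT(0)$ cube complex $X$. Then $X$ has $n$--dimensional orthant subcomplexes $O_1,\dots,O_k$ such that the Hausdorff distance $d_H(Q,\bigcup_{i=1}^kO_i)$ is finite.
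\end{thm}

As in \cite{Huang}, an $n$--dimensional \textit{orthant subcomplex} is a subcomplex which is convex for the $CAT(0)$ metric and isometric to $[0,\infty)^n$. We do not assume that $X$ is locally finite.

We deduce Theorem \ref{main} from a combinatorial statement. Let $S\subset X$ be a union of $n$--cubes. We say that $S$ has \textit{no free faces} if each of its $(n-1)$--cubes lies in at least two of its $n$--cubes. For a vertex $p\in X$, let $\vol_S(p,r)$ be the number of $n$--cubes of $S$ all of whose vertices are within combinatorial distance $r$ of $p$.

\begin{thm}
\label{structure}
Let $X$ be an $n$--dimensional $CAT(0)$ cube complex and let $S\subset X$ be a nonempty union of $n$--cubes with no free faces. Suppose that for some vertex $p$ and some constant $\kappa$,
\begin{equation}
\label{growth}
\vol_S(p,r)\le\kappa r^n\qquad\text{for all }r\ge 1.
\end{equation}
Then there are $n$--dimensional orthant subcomplexes $O_1,\dots,O_k\subset S$ such that $d_H(S,\bigcup_{i=1}^kO_i)<\infty$. Moreover, $k$ is bounded in terms of $n$ and $\kappa$.
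\end{thm}

The support of an $n$--cycle has no free faces, so this also recovers the theorem of \cite[Section 4.3]{Huang} on cycles of growth $O(r^n)$.

Here are the earlier approaches to Theorem \ref{main} and its relatives (see also the introduction of \cite{BBP}).
\begin{itemize}
\item Huang \cite{Huang} uses the asymptotic conicality of the support of a cycle to show that its distant links are suspensions. He builds orthants by parallel transport, assembles their Tits boundaries into a cycle, and returns to $X$ through an isomorphism between two homology groups.
\item Behrstock, Hagen and Sisto \cite{BHS} and Bowditch \cite{Bow} prove quasiflat theorems for hierarchically hyperbolic spaces and coarse median spaces respectively. Both work with asymptotic cones, and \cite{BHS} uses Theorem \ref{main} as an ingredient.
\item Huang, Kleiner and Stadler \cite{HKS} treat Morse quasiflats in proper cube complexes, by way of a conicality theorem proved with metric currents.
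\end{itemize}
The last three papers cover situations that we do not. On the other hand, our argument needs no Tits boundary, asymptotic cone, current or comparison geometry, and it relies on no result from any of these papers.

\subsection{Sketch of the proof}
\textit{Step 1:} We replace $Q$ by the support $S$ of a cellular $n$--cycle, which satisfies the hypotheses of Theorem \ref{structure}.

\textit{Step 2:} Since $S$ has no free faces, each of its $n$--cubes extends, in each of the $n$ directions, to a bi-infinite row of cubes in $S$. Since $\dim X=n$, the hyperplanes cutting across a row are nested. We call their sequence the \textit{trace} of the row.

\textit{Step 3:} Two half-rows either eventually cross the same hyperplanes, or diverge at the maximal rate. So by \eqref{growth} the traces have only finitely many ends in total. Now \textit{a trace is determined by its two ends}, because its middle part consists of the hyperplanes separating them. Hence there are only finitely many traces.

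\textit{Step 4:} It follows that, with finitely many exceptions, the hyperplanes meeting $S$ fall into finitely many nested sequences. An $n$--cube of $S$ which avoids the exceptional hyperplanes can be slid freely along $n$ of these sequences, and it sweeps out an orthant. Every other $n$--cube is a bounded number of slides away from such a cube.

Step 1 is the method of \cite[Section 4]{BKS}, which is also the starting point of \cite{Huang}; we give a cellular version. Rows, and the counting in Lemmas \ref{lower} and \ref{ends}, are discrete forms of the geodesic extension, lower density and packing arguments of \cite[Section 3]{BKS}. The finiteness of the set of ends appears in \cite[Sections 2.3 and 4.2]{Huang} in terms of Tits angles between straight rays. Describing directions at infinity by sets of hyperplanes up to finite error is the idea behind Hagen's simplicial boundary \cite{Hagen}. What we add is the use of both ends of a row at once in Step 3, and the resulting Step 4. These replace all of the asymptotic analysis.

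\subsection{Organization of the paper}
Section \ref{prelim} lists the standard facts that we use. Step 1 is carried out in Section \ref{cycles}. Section \ref{support} contains the other three steps and the proofs of both theorems.

\section{Preliminaries}
\label{prelim}
Throughout, $X$ is a $CAT(0)$ cube complex of dimension $n\ge1$; for $n=0$ there is nothing to prove. The vertex set of a complex $K$ is denoted by $K^0$. From now on $d$ is the combinatorial (edge path) metric on vertices. The inclusion of $(X^0,d)$ into $X$ with its $CAT(0)$ metric is a quasi-isometry. We regard $\E^n$ as a $CAT(0)$ cube complex with vertex set $\Z^n$.

\subsection{Hyperplanes}
Let $\W(c)$ be the set of hyperplanes meeting a cube $c$, and $\W(x,y)$ the set of hyperplanes separating two vertices $x$ and $y$. The following facts are standard; see \cite{Sageev,Chepoi,Haglund} and \cite[Section 2]{CS}.
\begin{enumerate}
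\item Each hyperplane is connected and has two complementary components. We call the vertex sets of these components its \textit{halfspaces}. For vertices $x,y$ we have $d(x,y)=|\W(x,y)|$.
\item If $c$ is a $k$--cube, then $|\W(c)|=k$, and the vertices of $c$ realize all $2^k$ choices of halfspaces of these hyperplanes.
\item Two distinct hyperplanes intersect, or \textit{cross}, if and only if each halfspace of one meets each halfspace of the other. A family of pairwise crossing hyperplanes has at most $n$ members.
\item A cube is determined by its vertices, and an isomorphism between the $1$--skeleta of two $CAT(0)$ cube complexes extends to the complexes.
\item For $\emptyset\ne V\subset X^0$, let $\Hull(V)$ be the full subcomplex spanned by the intersection of all halfspaces containing $V$. It is convex for the $CAT(0)$ metric, so it is itself a $CAT(0)$ cube complex and is contractible.
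\end{enumerate}
By definition, a hyperplane separates two vertices of $\Hull(V)$ only if it separates two vertices of $V$. In particular, if $V$ is finite, then at most $|V|\diam(V)$ hyperplanes meet $\Hull(V)$.

\begin{lem}
\label{unique}
If $c$ and $c'$ are $n$--cubes of $X$ with $\W(c)=\W(c')$, then $c=c'$.
\end{lem}

\begin{proof}
A hyperplane separating $c$ from $c'$ would cross all $n$ members of $\W(c)$ by (2) and (3), which is impossible. So if $x\in c^0$ and $x'\in c'^0$ lie on the same side of each member of $\W(c)$, then no hyperplane separates them, and $x=x'$. Thus $c$ and $c'$ have the same vertices.
\end{proof}

\subsection{Acyclic carriers}
All chains are cellular, with coefficients in $\Z/2$. An \textit{acyclic carrier} from a cube complex $Y$ to a cube complex $Z$ assigns to each cube $e$ of $Y$ a nonempty acyclic subcomplex $\Phi(e)\subset Z$, so that $\Phi(e')\subset\Phi(e)$ whenever $e'\subset e$. A linear map $f\colon C_*(Y)\to C_*(Z)$ is \textit{carried by $\Phi$} if each $f(e)$ is supported in $\Phi(e)$.

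The acyclic carrier theorem \cite[\S 13]{Munkres} states that $\Phi$ carries an augmentation preserving chain map, and that any two such maps are joined by a chain homotopy carried by $\Phi$. Both are constructed by induction on $\dim e$, filling a cycle in $\Phi(e)$ at each stage.

\section{Cycles of bounded growth}
\label{cycles}
In this section we pass from a quasiflat to the support of a cycle, following the idea of \cite{BKS}.

\begin{lem}
\label{cycle}
For every $n$--quasiflat $Q\subset X$ there is a nonempty union $S$ of $n$--cubes which has no free faces, satisfies \eqref{growth}, and has $d_H(Q,S)<\infty$.
\end{lem}

\begin{proof}
Up to finite Hausdorff distance, $Q$ is the image of a map $\phi\colon\Z^n\to X^0$ which is an $(L,A)$--quasi-isometric embedding for the combinatorial metrics. Define $\psi\colon X^0\to\Z^n$ by choosing $\psi(x)$ so that $d(x,\phi(\psi(x)))$ is minimal. For cubes $e\subset\E^n$ and $c\subset X$ put
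\begin{gather*}
\Phi(e)=\Hull(\phi(e^0)),\qquad \Psi(c)=\Hull(\psi(c^0)),\\
\Theta(e)=\Hull\big(e^0\cup\psi(\Phi(e)^0)\big).
\end{gather*}
These are acyclic carriers. Let $f$ and $g$ be augmentation preserving chain maps carried by $\Phi$ and $\Psi$. Both $gf$ and the identity of $C_*(\E^n)$ are carried by $\Theta$, so $gf=\mathrm{Id}+\partial P+P\partial$ for some $P$ carried by $\Theta$.

At most $D=2^n(Ln+A)$ hyperplanes meet $\Phi(e)$. Hence $\Phi(e)^0$ has diameter at most $D$, and by Lemma \ref{unique}, $\Phi(e)$ contains at most $D^n$ cubes of dimension $n$. If $u\in e^0$ and $x\in\Phi(e)^0$, then $d(x,\phi(\psi(x)))\le d(x,\phi(u))\le D$, so $d(\psi(x),u)\le L(2D+A)$. Since hulls of finite sets in $\E^n$ are boxes, every vertex of $\Theta(e)$ is within $D'=nL(2D+A)$ of $u$.

\textit{The cycle.} Let $p=\phi(0)$. If $\Phi(e)$ has a vertex within distance $r$ of $p$, then all vertices of $e$ are within $L(r+D+A)$ of $0$, and there are $O(r^n)$ such cubes $e$. So the sum $z=\sum_ef(e)$ over all $n$--cubes of $\E^n$ is finite on bounded sets, and the union $S$ of the $n$--cubes appearing in $z$ satisfies \eqref{growth}. Every vertex of $S$ is within $D$ of $\phi(\Z^n)$.

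For a positive integer $s$, let $b_s$ be the sum of the $n$--cubes of $[-s,s]^n$. On any given bounded set, for $s$ large, $f(b_s)$ agrees with $z$ and $\partial f(b_s)=f(\partial b_s)$ vanishes. Thus each $(n-1)$--cube lies in an even number of $n$--cubes of $S$, and $S$ has no free faces.

\textit{The quasiflat is close to $S$.} Fix $v\in\Z^n$ and an $n$--cube $e_0\ni v$. Since $\E^n$ has no $(n+1)$--cubes, $P(b_s)=0$, and therefore
\[
gf(b_s)=b_s+P(\partial b_s).
\]
The last term is supported within $D'$ of the boundary of $[-s,s]^n$. So for $s$ large, $e_0$ appears in $g(c)$ for some $n$--cube $c$ appearing in $f(b_s)$. Choose $e$ with $c\subset\Phi(e)$. Then $v\in\Psi(c)\subset\Theta(e)$, so every vertex of $c$ is within $D+LD'+A$ of $\phi(v)$. For $s$ large, $f(b_s)$ agrees with $z$ on this ball. Hence $c\subset S$, and $d(\phi(v),S^0)\le D+LD'+A$.
\end{proof}

\section{The structure of subcomplexes without free faces}
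\label{support}
In this section $S$, $p$ and $\kappa$ are as in Theorem \ref{structure}.

\subsection{Rows and their traces}

\begin{definition}
A \textit{row} is a sequence $(c_t)_{t\in\Z}$ of $n$--cubes of $S$, together with $(n-1)$--cubes $F_t$, such that $c_t\ne c_{t+1}$ and $F_{t-1},F_t$ are opposite faces of $c_t$ for all $t$. Let $h_t\in\W(c_t)$ be the hyperplane separating $F_{t-1}$ from $F_t$. The \textit{trace} of the row is the sequence $(h_t)_{t\in\Z}$, considered up to shift and reversal. Passing from $c_t$ to $c_{t\pm1}$ is called a \textit{slide}.
\end{definition}

Given an $n$--cube $c\subset S$ and $h\in\W(c)$, there is a row with $c_0=c$ and $h_0=h$; we call it a \textit{row through $(c,h)$}. Indeed, since $S$ has no free faces, we can choose an $n$--cube $c_{t+1}\neq c_t$ of $S$ containing $F_t$ and let $F_{t+1}$ be its opposite face, and likewise for negative $t$. Every row contains an edge path $(x_t)_{t\in\Z}$ with $x_t\in F_t$, whose edge from $x_{t-1}$ to $x_t$ is dual to $h_t$. Also, each vertex of $c_{t\pm1}$ is within distance $1$ of a vertex of $c_t$.

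\begin{lem}
\label{rows}
Every row has the following properties.
\begin{enumerate}
\item The set $\W(c_t)\setminus\{h_t\}$ does not depend on $t$.
\item If $h_t^+$ is the halfspace of $h_t$ containing $F_t^0$, then $h_t^+\supsetneq h_{t+1}^+$. In particular, the $h_t$ are distinct and pairwise disjoint.
\item For $s<u$, the hyperplanes separating $h_s$ from $h_u$ are exactly the $h_t$ with $s<t<u$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $\W(c_t)\setminus\{h_t\}=\W(F_t)=\W(c_{t+1})\setminus\{h_{t+1}\}$, which gives (1).

By Lemma \ref{unique}, $h_t\ne h_{t+1}$. These two hyperplanes do not cross, since together with $\W(F_t)$ they would form $n+1$ pairwise crossing hyperplanes. Write $h_t^-$ for the other halfspace of $h_t$. As $h_{t+1}$ misses $c_t$ and $h_t$ misses $c_{t+1}$, the vertices of $F_{t-1}$, $F_t$ and $F_{t+1}$ lie in
\[
h_t^-\cap h_{t+1}^-,\qquad h_t^+\cap h_{t+1}^-\qquad\text{and}\qquad h_t^+\cap h_{t+1}^+
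\]
respectively. So the fourth intersection $h_t^-\cap h_{t+1}^+$ is empty, and (2) follows.

If $s<t<u$, then by (2) the cubes $c_s$ and $c_u$ lie on opposite sides of $h_t$. So do $h_s$ and $h_u$, which are connected and disjoint from $h_t$. Conversely, the edge path $x_{s-1},\dots,x_u$ meets both $h_s$ and $h_u$, and meets no hyperplane other than $h_s,\dots,h_u$. This proves (3).
\end{proof}

\begin{cor}
\label{segment}
If two traces both contain the hyperplanes $h$ and $h'$, then their segments from $h$ to $h'$ are equal as sequences.
\end{cor}

\begin{proof}
In either trace, the terms strictly between $h$ and $h'$ are the hyperplanes separating $h$ from $h'$. The position of such a term is determined by the number of hyperplanes separating it from $h$.
\end{proof}

\begin{lem}
\label{lower}
For every vertex $x\in S$ and integer $r\ge1$, we have $\vol_S(x,nr)\ge r^n$.
\end{lem}

\begin{proof}
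Let $c\subset S$ be an $n$--cube and let $J\subset\W(c)$. We claim that at least $r^{|J|}$ of the $n$--cubes of $S$ meet all members of $\W(c)\setminus J$ and can be reached from $c$ by at most $|J|(r-1)$ slides. This is clear for $J=\emptyset$. Otherwise pick $h\in J$ and a row through $(c,h)$, and apply induction to the pairs $(c_t,J\setminus\{h\})$ for $0\le t<r$. The cubes obtained from $c_t$ meet $h_t$ and all members of $\W(c)\setminus J$. Different values of $t$ give different cubes, since no cube meets two disjoint hyperplanes. This proves the claim. Now take $c\ni x$ and $J=\W(c)$. The resulting cubes have all their vertices within $n+n(r-1)=nr$ of $x$.
\end{proof}

\subsection{Finiteness of traces}
A \textit{tail} of a trace $(h_t)$ is a sequence of the form $(h_t,h_{t+1},\dots)$ or $(h_t,h_{t-1},\dots)$. Two tails, possibly of different traces, are \textit{equivalent} if they become equal after a finite initial segment is deleted from each. An equivalence class of tails is an \textit{end}. Each trace has exactly two ends, since its terms are distinct.

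\begin{lem}
\label{ends}
Inequivalent tails have only finitely many terms in common, and there are at most $\kappa(2n)^n$ ends.
\end{lem}

\begin{proof}
Suppose two tails have infinitely many common terms, and fix one such term $h$. All but finitely many common terms $h'$ come after $h$ in both tails. Applying Corollary \ref{segment} to these pairs $h,h'$ shows that the tails agree from $h$ onwards.

Now take $N$ pairwise inequivalent tails. The $a$--th of them is the sequence of hyperplanes crossed by an edge path $(x^a_t)_{t\ge0}$ in $S$. For $a\ne b$, the set $\W(x^a_t,x^b_t)$ is the symmetric difference
\[
\W(x^a_t,x^a_0)\ \triangle\ \W(x^a_0,x^b_0)\ \triangle\ \W(x^b_0,x^b_t).
\]
The first and third sets have $t$ elements each, and the size of their intersection is bounded independently of $t$. So there is an integer $C\ge1$ such that
\[
d(x^a_t,x^b_t)\ge 2t-C\qquad\text{and}\qquad d(p,x^a_t)\le t+C
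\]
for all $t$ and all $a\ne b$. Take $t=nr+C$, where $r\ge1$ is an integer. The $N$ balls of radius $nr$ about the vertices $x^a_t$ are disjoint and lie within $2nr+2C$ of $p$. By Lemma \ref{lower} and \eqref{growth}, $Nr^n\le\kappa(2nr+2C)^n$. Letting $r\to\infty$ gives $N\le\kappa(2n)^n$.
\end{proof}

From now on $N$ is the number of ends. The next lemma is the heart of the proof.

\begin{lem}
\label{normal}
There are tails $R_a=(h^a_1,h^a_2,\dots)$ for $1\le a\le N$, no two of which have a common term, and an integer $M$, such that every trace has the form
\[
(\dots,h^a_2,h^a_1,\ w_1,\dots,w_m,\ h^b_1,h^b_2,\dots),
\]
where $a\ne b$, $0\le m\le M$, and no $w_i$ belongs to any of $R_1,\dots,R_N$.
\end{lem}

\begin{proof}
Two traces with the same pair of ends share a tail at each end, and by Corollary \ref{segment} they also agree between these tails. So they are equal. Hence there are only finitely many traces.

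Choose tails $R_1,\dots,R_N$ representing the ends, and consider the following conditions, where $a\neq b$ and $T$ is a trace.
\begin{enumerate}
\item $R_a$ and $R_b$ have no common term.
\item If $R_a$ represents an end of $T$, then $R_a$ is a tail of $T$.
\item If $R_a$ represents neither end of $T$, then $R_a$ and $T$ have no common term.
\end{enumerate}
Each condition holds once a long enough initial segment of $R_a$ is deleted. For (2) this is the definition of equivalence, and for (1) and (3) it follows from Lemma \ref{ends}. Each condition survives further deletions. As there are finitely many conditions, we can arrange them all. Then every trace has the stated form for some $m$, and we let $M$ be the largest of these finitely many values.
\end{proof}

\subsection{Sweeping out orthants}
Call a hyperplane \textit{outer} if it belongs to one of $R_1,\dots,R_N$. Call an $n$--cube $c\subset S$ \textit{outer} if all members of $\W(c)$ are outer. In that case they belong to $n$ different tails $R_a$, since they cross each other. The set of these $n$ indices $a$ is the \textit{type} of $c$.

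\begin{lem}
\label{near}
Every $n$--cube of $S$ can be moved to an outer cube by at most $nM$ slides.
\end{lem}

\begin{proof}
Suppose $h\in\W(c)$ is not outer. By Lemma \ref{normal}, at most $M$ slides along a row through $(c,h)$ replace $h$ by an outer hyperplane. By Lemma \ref{rows}(1), the other $n-1$ hyperplanes do not change. Repeat this at most $n$ times.
\end{proof}

\begin{lem}
\label{orthant}
Let $c$ be an outer cube. Then the union $O$ of all outer cubes of the same type as $c$ is an $n$--dimensional orthant subcomplex.
\end{lem}

\begin{proof}
We may assume that the type is $\{1,\dots,n\}$. For $\mathbf i=(i_1,\dots,i_n)\in\Z_{\ge1}^n$, let $c(\mathbf i)$ be the $n$--cube of $S$ whose hyperplanes are $h^1_{i_1},\dots,h^n_{i_n}$, if there is one. It is unique by Lemma \ref{unique}.

Suppose $c(\mathbf i)$ exists, and take a row through $(c(\mathbf i),h^a_{i_a})$. Its trace contains a term of $R_a$, so by Lemma \ref{normal} it has all of $R_a$ as a tail. By Lemma \ref{rows}(1), the corresponding half of the row consists of the cubes $c(\mathbf j)$, for all $\mathbf j$ which agree with $\mathbf i$ outside the $a$--th coordinate. Starting from $c$ and changing one coordinate at a time, we see that $c(\mathbf i)$ exists for every $\mathbf i$, and that $O=\bigcup_{\mathbf i}c(\mathbf i)$ is connected.

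It remains to identify $O$ and to check that it is convex. By Lemma \ref{rows}(2), for each $a$ we can choose halfspaces $H^a_i$ of $h^a_i$ with $H^a_1\supset H^a_2\supset\cdots$. For a vertex $x$, let $\mu_a(x)$ be the number of indices $i$ with $x\in H^a_i$. It is finite, being at most the distance from $x$ to any vertex outside $H^a_1$. Since $x\in H^a_i$ if and only if $i\le\mu_a(x)$, exactly $|\mu_a(x)-\mu_a(y)|$ terms of $R_a$ separate two vertices $x$ and $y$.

Let $K=\Hull(O^0)$. Since $O$ is connected and meets only the hyperplanes in $R_1,\dots,R_n$, no other hyperplane separates two vertices of $K$. Therefore
\[
\mu=(\mu_1,\dots,\mu_n)\colon K^0\to\Z_{\ge0}^n
\]
preserves combinatorial distances. On the endpoints of an edge dual to $h^a_i$, the function $\mu_a$ takes the values $i-1$ and $i$. So $\mu$ maps the $2^n$ vertices of $c(\mathbf i)$ onto those of $\prod_a[i_a-1,i_a]$. In particular $\mu$ is onto, so it gives an isomorphism of $1$--skeleta and extends to a cubical isomorphism $K\to[0,\infty)^n$. The images of the cubes $c(\mathbf i)$ cover $[0,\infty)^n$, whence $O=K$. Thus $O$ is convex. Its induced $CAT(0)$ metric is therefore its intrinsic one, which is that of $[0,\infty)^n$.
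\end{proof}

\begin{proof}[Proof of Theorem \ref{structure}]
There are at most $\binom Nn$ types, and $N\le\kappa(2n)^n$ by Lemma \ref{ends}. By Lemma \ref{orthant}, the union of the outer cubes is a union of at most $\binom Nn$ orthant subcomplexes of dimension $n$. It is contained in $S$, and by Lemma \ref{near} it is at Hausdorff distance at most $nM$ from $S$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Apply Theorem \ref{structure} to the subcomplex $S$ given by Lemma \ref{cycle}.
\end{proof}

\end{document}
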